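\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Concavity of minimal $L^2$ integrals]
{Concavity of minimal $L^2$ integrals from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32W05, 32U05, 32D15, 14F18}
\keywords{minimal $L^2$ integral, multiplier ideal sheaf, plurisubharmonic function, H\"ormander's estimate}

\begin{abstract}
In this note, we give a short proof of the theorem of Guan and Guan--Mi on the concavity of minimal $L^2$ integrals on Stein manifolds, in its full generality. The proof combines the classical estimate of H\"ormander with a minimum principle in one real variable. It uses no twisted Bochner--Kodaira inequality, no system of ordinary differential equations, and no positivity of direct images.
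\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic function $\varphi$ on a complex manifold, the multiplier ideal sheaf $\mathcal{I}(\varphi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable. Demailly \cite{DemSOC} conjectured the strong openness property $\mathcal{I}(\varphi)=\bigcup_{\epsilon>0}\mathcal{I}((1+\epsilon)\varphi)$. Berndtsson \cite{BOpen} settled the case $\mathcal{I}(\varphi)=\mathcal{O}$, and Guan--Zhou \cite{GZSOC} settled the general case.

Guan \cite{G19} obtained a sharp effective form of this property from the minimal $L^2$ integrals on the sublevel sets of the weight, and found that these integrals are concave in a suitable parameter. The concavity was extended to Stein manifolds and smooth gains by Guan \cite{G18} and Guan--Mi \cite{GM}, to measurable gains by Guan--Yuan \cite{GY}, and to weakly pseudoconvex K\"ahler manifolds in \cite{GMY,XZ}. These proofs rest on a twisted $L^2$ estimate whose auxiliary functions solve a system of ODEs, as in the optimal $L^2$ extension theorem \cite{Blocki,GZext}.

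A second approach to optimal estimates, due to Berndtsson--Lempert \cite{BL}, uses the positivity of direct images \cite{B09}. Nguyen--Wang \cite{NW} derived a monotonicity theorem and sharp strong openness in this way. As Bao--Guan--Yuan \cite{BGY} point out, the resulting log-convexity implies the concavity in the case of Bergman kernels, but log-convexity fails for general minimal $L^2$ integrals.

In the present note, we show that the untwisted estimate of H\"ormander is enough to prove the general concavity property.

\subsection{The concavity property}
Let $X$ be a Stein manifold of dimension $n$. For an $(n,0)$ form $g$, write $|g|^2$ for the measure $i^{n^2}g\wedge\bar g$. Fix $T\in\mathbb{R}$, a plurisubharmonic function $\psi<-T$ on $X$, and a Lebesgue measurable function $\varphi$ such that $\varphi+\psi$ is plurisubharmonic. The class $\mathcal{G}_T$ consists of the smooth positive functions $c$ on $(T,+\infty)$ with the following properties:

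(1) $\int_T^{+\infty}c(t)e^{-t}dt$ is finite;

(2) $c(t)e^{-t}$ is nonincreasing;

(3) $e^{-\varphi}c(-\psi)$ is bounded below by a positive constant on each compact subset of $X$.

Fix a set $Z_0\subset\{\psi=-\infty\}$, an open set $U\supset Z_0$, a holomorphic $(n,0)$ form $f$ on $U$, and a coherent ideal sheaf $\mathcal{F}\supset\mathcal{I}(\varphi+\psi)|_U$. We call a holomorphic $(n,0)$ form $F$ on $\{\psi<-t\}$ \emph{admissible} if
\[
(F-f)_z\in(\mathcal{O}(K_X)\otimes\mathcal{F})_z\quad\text{for all }z\in Z_0 .
\]
Equivalently, $F-f$ is a section of $\mathcal{O}(K_X)\otimes\mathcal{F}$ on some neighborhood of $Z_0$. For $c\in\mathcal{G}_T$ and $t\ge T$, put
\[
H(t)=\inf\Big\{\int_{\{\psi<-t\}}|F|^2e^{-\varphi}c(-\psi):\ F\text{ is admissible on }\{\psi<-t\}\Big\},
\]
with $\inf\emptyset=+\infty$, and put $h(t)=\int_t^{+\infty}c(s)e^{-s}ds$.

We reprove the following result, which is Theorem 1.1 of \cite{GM}.

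\begin{Theorem}\label{main}
Either $H\equiv+\infty$, or $H$ is finite on $[T,+\infty)$ and $H(h^{-1}(r))$ is a concave function of $r\in(0,h(T)]$.
\end{Theorem}

In \cite{GM}, $H(t)$ is given the value $-\infty$ when no admissible form exists. This changes nothing in the second alternative. In the first, $H(h^{-1}(r))$ is then $+\infty$ on an interval and $-\infty$ elsewhere, so its hypograph is still convex.

\subsection{The method}
Suppose that $H-\lambda h$ has a minimum at an interior point $t_0$ of some interval. This bounds the mass of the minimal form near $\{\psi=-t_0\}$ in terms of $\lambda$. H\"ormander's estimate with the extra weight $p\max\{\psi+t_0,0\}$ then produces an admissible form on $X$. We compare its integral with an \emph{average} of the values $H(t)$, $t\le t_0$. When $p\to+\infty$, the comparison shows that the minimum is also attained at the left endpoint of the interval, and this property forces concavity.

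Several ingredients come from earlier work. The weight $p\max\{\psi+t_0,0\}$ and the limit $p\to+\infty$ are taken from \cite{BL}, and H\"ormander's estimate is used with such weights in \cite{NW}. Cutting off with the derivative of the convex function in the weight is a device of \cite{GZext,G19}. Lemma \ref{minimizer} and Step 1 of Lemma \ref{principle} follow \cite{G19,GM}. What is new, as far as we know, is the averaging argument in Lemma \ref{principle}. It removes the need for a $\bar\partial$-estimate adapted to the gain $c$, which is where the twist and the ODEs enter in \cite{GM}.

Apart from elementary analysis, we use three classical results: H\"ormander's estimate for smooth weights, the smoothing of plurisubharmonic functions on Stein manifolds, and the closedness of ideals.

\section{Proof of Theorem \ref{main}}

\subsection{An $L^2$ estimate}
The following lemma does not involve $c$. We deduce it from H\"ormander's estimate in the Appendix.

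\begin{Lemma}\label{L2}
Let $\psi$ and $\Phi$ be plurisubharmonic functions on a Stein manifold $X$, and let $t_0\in\mathbb{R}$. Let $F$ be a holomorphic $(n,0)$ form on $\{\psi<-t_0\}$ such that $\int_{K\cap\{\psi<-t_0\}}|F|^2<+\infty$ for every compact $K\subset X$, and
\begin{equation}\label{shell}
\limsup_{B\to0+0}\frac1B\int_{\{-t_0-B<\psi<-t_0\}}|F|^2e^{-\Phi}\le\lambda<+\infty .
\end{equation}
Then for every $p>0$ there is a holomorphic $(n,0)$ form $\tilde F$ on $X$ with
\begin{equation}\label{estimate}
\int_{\{\psi<-t_0\}}|\tilde F-F|^2e^{-\Phi}
+\int_{\{\psi\ge-t_0\}}|\tilde F|^2e^{-\Phi-p(\psi+t_0)}\le\frac{\lambda}{p}.
\end{equation}
\end{Lemma}

Formally, this is the limit $B\to0$ of the estimate in \cite[Lemma 2.1]{GM} for $T=-\infty$ and $c(t)=e^{(p+1)t}$, a case in which the twisting factor is constant.

\subsection{Two properties of $H(t)$}
We return to the setting of Section 1.1 and write
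\[
\Phi=\varphi+\psi,\qquad a(t)=c(t)e^{-t},\qquad
\|F\|_t^2=\int_{\{\psi<-t\}}|F|^2e^{-\Phi}a(-\psi).
\]
Thus $a$ is positive and nonincreasing, $h(t)=\int_t^{+\infty}a(s)ds$, and $H(t)$ is the infimum of $\|F\|_t^2$ over admissible $F$.

We recall the closedness of ideals (see \cite{GR}): if holomorphic functions converge uniformly on a neighborhood of a point $z$, and their germs lie in an ideal of $\mathcal{O}_z$, then the germ of the limit lies in that ideal.

\begin{Lemma}\label{minimizer}
The function $H:[T,+\infty)\to[0,+\infty]$ is nonincreasing and right continuous, hence lower semicontinuous. If $H(t)<+\infty$, then there is an admissible $F$ on $\{\psi<-t\}$ with $\|F\|_t^2=H(t)$, and
\begin{equation}\label{pyth}
\|G\|_t^2=H(t)+\|G-F\|_t^2
\end{equation}
for every admissible $G$ with $\|G-F\|_t<+\infty$.
\end{Lemma}

\begin{proof}
Restrictions of admissible forms are admissible, so $H$ is nonincreasing. Let $t_j$ be a nonincreasing sequence with limit $t$, and put $L=\lim H(t_j)\le H(t)$. If $L=+\infty$, then $L=H(t)$. Otherwise, choose admissible $F_j$ on $\{\psi<-t_j\}$ with $\|F_j\|_{t_j}^2\le L+1/j$. Each compact subset of $\{\psi<-t\}$ lies in $\{\psi<-t_j\}$ for large $j$. By (3) and Montel's theorem, a subsequence of $F_j$ converges compactly on $\{\psi<-t\}$ to a form $F$, which is admissible by the closedness of ideals. Fatou's lemma gives $H(t)\le\|F\|_t^2\le L$. This proves right continuity, and the choice $t_j\equiv t$ gives a minimizer.

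Finally, $F+\zeta(G-F)$ is admissible for all $\zeta\in\mathbb{C}$. By minimality $F$ is orthogonal to $G-F$, which is \eqref{pyth}.
\end{proof}

The next lemma is the main step of the proof.

\begin{Lemma}\label{principle}
Let $T<t_1<t_0<t_2$ and $\lambda\in\mathbb{R}$, and put $D=H-\lambda h$. If $H(t_0)<+\infty$ and $D\ge D(t_0)$ on $[t_1,t_2]$, then $D(t_1)=D(t_0)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: An admissible form on $X$.}
Let $F$ be the minimizer at $t_0$. For $0<B\le t_2-t_0$, we have
\begin{equation}\label{slope}
\begin{split}
a(t_0+B)\int_{\{-t_0-B<\psi<-t_0\}}|F|^2e^{-\Phi}
&\le\|F\|_{t_0}^2-\|F\|_{t_0+B}^2\\
&\le H(t_0)-H(t_0+B)\le\lambda\int_{t_0}^{t_0+B}a(s)ds,
\end{split}
\end{equation}
where the last inequality is $D(t_0+B)\ge D(t_0)$. Hence $\lambda\ge0$ and \eqref{shell} holds. The other hypothesis of Lemma \ref{L2} follows from (3).

Fix $p>0$ and let $\tilde F$ be given by Lemma \ref{L2}. By \eqref{estimate}, the germs of $\tilde F-F$ along $Z_0$ lie in $\mathcal{O}(K_X)\otimes\mathcal{I}(\Phi)$, so $\tilde F$ is admissible. Multiply \eqref{estimate} by $a(t_0)$, note that $a(-\psi)\le a(t_0)$ on $\{\psi<-t_0\}$, and apply \eqref{pyth}. We obtain
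\begin{equation}\label{competitor}
\|\tilde F\|_{t_0}^2+a(t_0)\int_{\{\psi\ge-t_0\}}|\tilde F|^2e^{-\Phi-p(\psi+t_0)}
\le H(t_0)+\frac{\lambda a(t_0)}{p}.
\end{equation}

\emph{Step 2: Averaging over sublevel sets.}
The function
\[
\theta(s)=\frac{a(t_0)}{a(s)}\,e^{-p(t_0-s)},\qquad s\in[t_1,t_0],
\]
is positive and increasing, and $\theta(t_0)=1$. Therefore
\[
\nu=\theta(t_1)\,\delta_{t_1}+\theta'(t)\,dt
\]
is a probability measure on $[t_1,t_0]$. The mass $\nu(\{t:t<s\})$ is $0$ for $s\le t_1$, is $\theta(s)$ for $t_1<s\le t_0$, and is $1$ for $s>t_0$. Since $H(t)\le\|\tilde F\|_t^2$, Fubini's theorem and \eqref{competitor} give
\begin{equation}\label{avH}
\begin{split}
\int H\,d\nu\le\int\|\tilde F\|_t^2\,d\nu(t)
&=\|\tilde F\|_{t_0}^2+\int_{\{-t_0\le\psi<-t_1\}}|\tilde F|^2e^{-\Phi}a(-\psi)\theta(-\psi)\\
&\le H(t_0)+\frac{\lambda a(t_0)}{p}.
\end{split}
\end{equation}
In the same way,
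\begin{equation}\label{avh}
\int h\,d\nu=h(t_0)+\int_{t_1}^{t_0}a(s)\theta(s)ds
=h(t_0)+\frac{a(t_0)-a(t_1)\theta(t_1)}{p}.
\end{equation}
Subtract $\lambda$ times \eqref{avh} from \eqref{avH}. As $D-D(t_0)\ge0$ on $[t_1,t_0]$ and $\nu$ has an atom of mass $\theta(t_1)$ at $t_1$, we get
\[
\theta(t_1)\big(D(t_1)-D(t_0)\big)\le\int\big(D-D(t_0)\big)d\nu
\le\theta(t_1)\frac{\lambda a(t_1)}{p}.
\]
Thus $0\le D(t_1)-D(t_0)\le\lambda a(t_1)/p$. Letting $p\to+\infty$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $T<t_1<t_2$ and $\lambda,\mu\in\mathbb{R}$. We claim that
\begin{equation}\label{chord}
H\ge\lambda h+\mu\ \text{ at }t_1\text{ and }t_2
\quad\Longrightarrow\quad
H\ge\lambda h+\mu\ \text{ on }[t_1,t_2].
\end{equation}
Indeed, the lower semicontinuous function $D=H-\lambda h$ attains its minimum on $[t_1,t_2]$ at some point $t_0$. If $D(t_0)<\mu$, then $t_1<t_0<t_2$ and $H(t_0)<+\infty$. Lemma \ref{principle} then gives $D(t_1)=D(t_0)<\mu$, a contradiction.

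Assume now that $H(t_*)<+\infty$ for some $t_*$, so that $H$ is finite on $[t_*,+\infty)$. Suppose that $H(t_1)=+\infty$ for some $t_1\in(T,t_*)$, and fix $t_2>t_*$. Then \eqref{chord} gives $H(t_*)\ge H(t_2)+\lambda(h(t_*)-h(t_2))$ for every $\lambda$, which is impossible. So $H$ is finite on $(T,+\infty)$, and \eqref{chord} says that $H(h^{-1}(r))$ is concave on $(0,h(T))$.

A concave function on a bounded interval is bounded above. By Lemma \ref{minimizer}, $H(T)=\lim_{t\to T+0}H(t)$ is therefore finite, and the concavity extends to $r=h(T)$. Theorem \ref{main} is proved. \qed

\begin{Remark}
The smoothness of $c$ is not needed, so the proof also gives the case of \cite{GY} in which $X$ is Stein and $c$ is a positive measurable function satisfying (1)--(3). In \eqref{slope}, both $a(t_0+B)$ and $B^{-1}\int_{t_0}^{t_0+B}a$ tend to $a(t_0+0)>0$, so \eqref{shell} still holds. In Step 2, define the probability measure $\nu$ by $\nu([t_1,s))=\theta(s-0)$ for $t_1<s\le t_0$. Then $\nu(\{t_1\})\ge\theta(t_1)$, the equality in \eqref{avH} becomes ``$\le$'', and \eqref{avh} is unchanged.
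\end{Remark}

\section{Appendix: Proof of Lemma \ref{L2}}

\subsection{Two classical results}

\begin{Lemma}[{H\"ormander \cite{Hor}; see \cite[Chapter VIII, Theorem 6.1]{DemBook}}]\label{hormander}
Let $\phi$ be a smooth strictly plurisubharmonic function on an $n$-dimensional Stein manifold $Y$, and let $\omega=i\partial\bar\partial\phi$. Let $g$ be a smooth $\bar\partial$-closed $(n,1)$ form with $\int_Y|g|_\omega^2e^{-\phi}dV_\omega<+\infty$. Then there is an $(n,0)$ form $u$ with $\bar\partial u=g$ and
\[
\int_Y|u|^2e^{-\phi}\le\int_Y|g|_\omega^2e^{-\phi}dV_\omega .
\]
\end{Lemma}

Here, for a real function $\rho$ and an $(n,0)$ form $F$, one has $|\bar\partial\rho\wedge F|_\omega^2dV_\omega=|\bar\partial\rho|_\omega^2|F|^2$, and $|\bar\partial\rho|_\omega^2$ is the least $C$ with $i\partial\rho\wedge\bar\partial\rho\le C\omega$.

\begin{Lemma}[Forn\ae ss--Narasimhan \cite{FN}]\label{smoothing}
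Every plurisubharmonic function on a Stein manifold is the limit of a decreasing sequence of smooth strictly plurisubharmonic functions.
\end{Lemma}

\subsection{Proof of Lemma \ref{L2}}
Adding a constant to $\psi$, we may assume that $t_0=0$. Write $x_+=\max\{x,0\}$. Take $\psi_k\downarrow\psi$ and $\Phi_k\downarrow\Phi$ as in Lemma \ref{smoothing}, and exhaust $X$ by Stein open sets $X_1\Subset X_2\Subset\cdots$.

\medskip
\emph{Step 1: Choice of the weights.}
Let $\kappa_k$ be a smooth function on $\mathbb{R}$ that vanishes on $(-\infty,-1/k]$, and whose second derivative has compact support in $(-1/k,0)$, has integral $1$, and satisfies $0\le\kappa_k''\le k+1$. Then
\[
0\le\kappa_k'\le1,\qquad \kappa_k'=1\ \text{ near }[0,+\infty),\qquad
x_+\le\kappa_k(x)\le x_++1/k .
\]
Put
\[
\lambda_k=\frac1k+(k+1)\int_{\{-1/k<\psi<0\}}|F|^2e^{-\Phi}.
\]
By \eqref{shell}, $\limsup\lambda_k\le\lambda$. We consider only large $k$, for which $\lambda_k$ is finite.

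For fixed $k$, we have $\kappa_k''(\psi_j)\le(k+1)\mathbb{I}_{\{\psi<0\}}$ for all $j$, and $|F|^2e^{-\Phi_k}$ is integrable on $X_k\cap\{\psi<0\}$. By dominated convergence,
\[
\lim_{j\to+\infty}\int_{X_k}\kappa_k''(\psi_j)|F|^2e^{-\Phi_k}
=\int_{X_k}\kappa_k''(\psi)|F|^2e^{-\Phi_k}\le\lambda_k-\frac1k .
\]
So we can choose $\rho_k=\psi_{j(k)}$, with $j(k)\ge k$, such that
\begin{equation}\label{choice}
\int_{X_k}\kappa_k''(\rho_k)|F|^2e^{-\Phi_k}\le\lambda_k .
\end{equation}
Set
\[
\chi_k=1-\kappa_k'(\rho_k),\qquad \phi_k=\Phi_k+p\,\kappa_k(\rho_k).
\]
Since $\psi\le\rho_k\le\psi_k$, we have $\chi_k\to\mathbb{I}_{\{\psi<0\}}$ and $\phi_k\to\Phi+p\psi_+$ pointwise.

\medskip
\emph{Step 2: Solving the $\bar\partial$-equation.}
The support of $\chi_k$ lies in $\{\rho_k<0\}\subset\{\psi<0\}$. Hence $\chi_kF$, extended by zero, is smooth on $X$, and
\[
g_k:=\bar\partial(\chi_kF)=-\kappa_k''(\rho_k)\,\bar\partial\rho_k\wedge F .
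\]
The function $\phi_k$ is smooth and strictly plurisubharmonic, and
\[
\omega:=i\partial\bar\partial\phi_k\ge p\,\kappa_k''(\rho_k)\,i\partial\rho_k\wedge\bar\partial\rho_k .
\]
It follows that $|g_k|_\omega^2dV_\omega\le p^{-1}\kappa_k''(\rho_k)|F|^2$. Lemma \ref{hormander} gives a solution of $\bar\partial u_k=g_k$ on $X_k$. By $\phi_k\ge\Phi_k$ and \eqref{choice}, the holomorphic form $F_k=\chi_kF-u_k$ satisfies
\begin{equation}\label{approx}
\int_{X_k}|F_k-\chi_kF|^2e^{-\phi_k}\le\frac{\lambda_k}{p}.
\end{equation}

\medskip
\emph{Step 3: Letting $k\to+\infty$.}
We have $\phi_k\le\Phi_1+p(\psi_1)_++p$ and $|\chi_kF|^2\le\mathbb{I}_{\{\psi<0\}}|F|^2$. By \eqref{approx} and the hypothesis on $F$, the integrals $\int_K|F_k|^2$ are therefore bounded for large $k$, for each compact $K\subset X$. So a subsequence of $F_k$ converges compactly to a holomorphic $(n,0)$ form $\tilde F$ on $X$. Fatou's lemma, applied to \eqref{approx}, gives
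\[
\int_X|\tilde F-\mathbb{I}_{\{\psi<0\}}F|^2e^{-\Phi-p\psi_+}\le\frac{\lambda}{p},
\]
which is \eqref{estimate}. Lemma \ref{L2} is proved. \qed

\end{document}
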